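# Nonergodicity of spectral multiscale coverage by a team of mobile agents, and its convergence under noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies whether spectral multiscale coverage (SMC), the ergodic control law of Mathew and Mezić, makes the time-averaged distribution of a team of mobile agents converge to a prescribed target. We show that in general it does not. For every rectangle, team size, speed and Fourier truncation order $3\le K<\infty$, there is an open set of targets for which the ergodic metric stays bounded away from zero along every closed-loop trajectory, from every initial condition. These targets include smooth positive densities that the same agents can cover with error $O(1/t)$, and they occur within distance $O(1/K)$ of any given distribution. The failure persists under bounded dither, weak regularization and fast sampling. We also prove that SMC with Brownian noise of any positive intensity converges almost surely for all sufficiently flat targets, with or without truncation. The mean error is $O(1/t)$ with truncation, and $O(t^{-7/10})$ on time average without it.

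## 1 Introduction

In search, surveillance and inspection, mobile robots are often asked to divide their time among locations according to a given probability distribution. The design of such motions is called ergodic control; see the survey [1]. The subject began with the spectral multiscale coverage law [2, 3]. The agents build a potential from the Fourier coefficients of their accumulated coverage error, and each descends this potential at full speed. The law has since been extended to obstacle avoidance [4] and to manipulation [5], among other tasks.

SMC is derived by optimizing over an infinitesimal horizon, which says nothing about long times. We address the question of whether the closed loop is ergodic, that is, whether its coverage error tends to zero. We group earlier work by the controller that it analyzes.

For SMC itself, the evidence for convergence in [2, 3] is numerical, and Lee and Martinez [6] note that asymptotic guarantees are lacking. They identify edges, corners and symmetry lines that agents cannot leave, and point out that this does not decide the behavior from generic initial conditions. They prove that added noise removes the agents from these sets, but do not prove that the coverage error decays.

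Guarantees are available for other controllers. The receding-horizon scheme of [7] imposes a contractive constraint on the cost, and the method of [8] obtains coverage through a learned pushforward map. Herding [9, 10] uses the same type of potential as SMC but jumps to its global minimizer at every step. With finitely many features, its error is $O(1/t)$ when the target moments are interior to the set of attainable moments.

With noise, SMC resembles a self-repelling diffusion. For a uniform target and finitely many Laplace eigenfunctions, Benaïm and Gauthier [11] prove exponential ergodicity and find an explicit Gaussian invariant measure; see also [12, 13]. Their drift is linear in the potential. SMC normalizes the gradient, and this invariant measure is then no longer available.

Our proof of nonergodicity places the target near finitely many points, obtained by perturbing the checkerboard cubature nodes of [14, 15]. We rescale time by the size of the potential and pass to a limit, as in the fluid-limit method for queueing networks [16]. Convergence would require the agents to travel among all the points along one level set of the limiting potential. An interpolation argument shows that this level set is finite. Our convergence proof uses a Lyapunov function that adds the potential at the agents to the quadratic form appearing in the invariant measure of [11].

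We make two contributions. First, we show that truncated SMC can fail from all initial conditions, robustly in the target and in the implementation. Second, we prove convergence of noisy SMC, with rates, for uniform and nearly uniform targets. To our knowledge, neither a robust counterexample nor a convergence theorem was previously known for this law.

We write $\mathcal P(X)$ for the probability measures on $X$, $\zeta(f)$ for $\int f\,d\zeta$, and $\mathcal W$ for the 1-Wasserstein distance, which metrizes weak convergence on a compact set. The Euclidean norm is $|\cdot|$. Unnumbered positive constants $c$ and $C$ may change from line to line.

Section 2 describes the agents and the feedback. Section 3 states the problem and its negative answer. Section 4 treats the noisy system, and Section 5 concludes. The proofs are in the appendices.

## 2 Background

### 2.1 Dynamics of the agents

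Let $\Omega=[0,L_1]\times[0,L_2]$. A team of $N$ agents follows
$$dx_j=u_j\,dt+\sigma\,dW_j,\qquad x_j(0)\in\Omega,\qquad j=1,\dots,N, \tag{1}$$
where the $W_j$ are independent planar Brownian motions and $\sigma\ge0$. The boundary is reflecting: we solve (1) in $\mathbb R^2$ and fold the path into $\Omega$ by reflections in the sides. Accordingly, functions on $\Omega$ are extended to be even and $2L_i$-periodic in the $i$th variable. Let $\nu_t\in\mathcal P(\Omega)$ put mass $1/N$ at each folded position at time $t$.

### 2.2 Ergodic metric and spectral multiscale coverage

Fix a truncation order $1\le K\le\infty$. The index $k$ runs over the nonzero vectors $(\pi m_1/L_1,\pi m_2/L_2)$ with integers $0\le m_1,m_2\le K$. Let $f_k$ be $\cos(k_1x^1)\cos(k_2x^2)$, normalized in $L^2(\Omega)$, and let $\Lambda_k=(1+|k|^2)^{-3/2}$. For a target $\mu\in\mathcal P(\Omega)$, define
$$S_k(t)=\int_0^t(\nu_s-\mu)(f_k)\,ds,\qquad \varphi_t=\sum_k\Lambda_kS_k(t)f_k,\qquad \mathcal E(t)=\frac1t\Big(\sum_k\Lambda_kS_k(t)^2\Big)^{1/2}.$$
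We call $\varphi_t$ the potential and $\mathcal E$ the ergodic metric. The condition $\mathcal E(t)\to0$ is necessary for $t^{-1}\int_0^t\nu_s\,ds$ to converge weakly to $\mu$, and it is sufficient when $K=\infty$. The SMC law with speed $v$ is [3]
$$u_j=-v\,\frac{\nabla\varphi_t(x_j)}{|\nabla\varphi_t(x_j)|}. \tag{2}$$
Where the gradient vanishes, we allow any input of norm at most $v$. Implementations use a finite $K$.

For functions with cosine coefficients $\hat f_k,\hat g_k$ and a signed measure $\zeta$, set
$$(f,g)=\sum_k\Lambda_k^{-1}\hat f_k\hat g_k,\qquad \|f\|=(f,f)^{1/2},\qquad G\zeta=\sum_k\Lambda_k\zeta(f_k)f_k .$$
Then $\dot\varphi_t=G(\nu_t-\mu)$ and $\mathcal E(t)=\|\varphi_t\|/t$. Since $\sum_k\Lambda_k<\infty$, there is $C_0>0$ such that $\|G(\nu-\mu)\|\le C_0$ for all $\nu,\mu\in\mathcal P(\Omega)$.

For finite $K$, let $V_0$ be the span of the $f_k$, and let $V$ be the span of $V_0$ and the constants. The seminorm $\|\cdot\|$ on $V$ vanishes exactly on constants, and
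$$(G\zeta,f)=\zeta(f)\qquad\text{if } f\in V\text{ and }\zeta(\Omega)=0. \tag{3}$$

The following elementary lemma, proved in Appendix A, shows that the speed limit alone does not prevent coverage.

**Lemma 2.1.** *Let $K<\infty$, $\sigma=0$ and $v>0$, and let $\mu$ have full support. Then there is a periodic motion with speed at most $v$ for which $\mathcal E(t)=O(1/t)$.*

## 3 Problem formulation and nonergodicity

In this section $\sigma=0$. Because of the invariant sets in [6], the convergence question has to allow exceptional initial conditions. We state it in a very weak form:

**(P)** Given a smooth positive target density, does (1)–(2) have at least one trajectory, from some initial condition, with $\mathcal E(t)\to0$?

To include the usual modifications of (2), we impose only the following assumptions, for every $j$ and almost every $t$. Here $v_1,v_2>0$ and $b,\varepsilon\ge0$.

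**(A1)** $|u_j|\le v_2$.

**(A2)** $u_j\cdot\nabla\varphi_t(x_j)\le-v_1|\nabla\varphi_t(x_j)|+b+\varepsilon t$.

Assumption (A1) is a speed limit. Assumption (A2) says that the agents move downhill up to an error. The next theorem, proved in Appendix B, answers (P) in the negative.

**Theorem 3.1.** *Fix $\Omega$, $N\ge1$, $3\le K<\infty$, $v_1$, $v_2$ and $b$. For every $\mu_0\in\mathcal P(\Omega)$, there exist $\mu^*\in\mathcal P(\Omega)$ with $\mathcal W(\mu_0,\mu^*)<(L_1+L_2)/K$ and constants $\varepsilon,c,T>0$ with the following property. If $\mathcal W(\mu,\mu^*)\le\varepsilon$, then every trajectory satisfying (A1) and (A2) for the target $\mu$ has*
$$\mathcal E(t)\ge c\qquad\text{for all }t\ge T.$$

Every $\mathcal W$-ball contains smooth positive densities. By Lemma 2.1 such targets can be covered, so the failure is due to the feedback. The time averages do not approach the target even along a subsequence.

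**Corollary 3.2.** *Fix $\Omega$, $N$ and $v$. For a residual set of targets in $(\mathcal P(\Omega),\mathcal W)$, there are infinitely many $K$ for which every trajectory of (1)–(2) has $\liminf_{t\to\infty}\mathcal E(t)>0$.*

Indeed, let $O_K$ be the union of the open balls supplied by Theorem 3.1. For each $n\ge3$, the set $\bigcup_{K\ge n}O_K$ is open and dense, and we intersect these sets over $n$.

**Remark 3.3.** The measure $\mu^*$ has about $K^2/2$ atoms, so the smooth targets of Theorem 3.1 have most of their mass in narrow bumps. The constants $\varepsilon$ and $c$ come from a compactness argument. They are not explicit, and we do not claim that they are uniform in $K$ or $N$.

### 3.1 Implementations that satisfy (A1) and (A2)

Write $B=\nabla\varphi_t(x_j)$.

1. All Carathéodory, Filippov and Krasovskii solutions of (2) satisfy the assumptions with $v_1=v_2=v$ and $b=\varepsilon=0$.
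2. Adding a measurable dither or disturbance of norm at most $d<v$ gives $v_1=v-d$ and $v_2=v+d$. The dither may be random or may depend on the state.
3. The regularized input $u_j=-vB/(|B|^2+r^2)^{1/2}$ satisfies $u_j\cdot B\le-v|B|+vr$, so one can take $b=vr$. If the time-averaged gradient $B/t$ is regularized instead, as in [6], one can take $\varepsilon=vr$.
4. Suppose (2) is sampled and held with period $t_s$. The held gradient differs from $B$ by at most $Ct_s(1+t)$, so (A2) holds with $b=\varepsilon=2vCt_s$.

Theorem 3.1 therefore covers the first two cases, and the last two whenever $r$ or $t_s$ is small enough.

## 4 Convergence under noise

We now take $\sigma>0$ and allow $K=\infty$. The inputs are progressively measurable. For the bounded feedback (2), set to zero where the gradient vanishes, Girsanov's theorem gives a weak solution of (1) that is unique in law. We assume the following about the target.

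**(A3)** $\mu$ has a Lipschitz density $\rho$ with $\|\nabla\rho\|_\infty\le\theta$.

**Theorem 4.1.** *For every $\sigma>0$ there is $\theta>0$, depending only on $\Omega$, $\sigma$, $v_1$ and $v_2$, with the following property. Let $1\le K\le\infty$, and let (A1)–(A3) hold with $\varepsilon=0$. Then, from every initial condition, $\mathcal E(t)\to0$ almost surely, and for $t\ge1$,*
$$\mathbb E\,\mathcal E(t)^2\le \frac Ct,\qquad \frac1t\int_t^{2t}\mathbb E\,\mathcal E(s)\,ds\le Ct^{-7/10}. \tag{4}$$
*If $K<\infty$, then $\mathbb E\,\mathcal E(t)\le C/t$, and $\mathcal E(t)=O(t^{-1}\log t)$ almost surely.*

For uniform coverage, the noise may also be switched off gradually.

**Theorem 4.2.** *Let $\mu$ be uniform, let $1\le K\le\infty$, and let (A1) and (A2) hold with $\varepsilon=0$. If $\sigma$ in (1) is a positive nonincreasing $C^1$ function of time, then*
$$\mathbb E\,\mathcal E(t)^2\le \frac{C}{t\,\sigma(t)^2}.$$

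Both theorems are proved in Appendix C.

**Remark 4.3.** Theorem 4.1 is not an effect of the noise alone. Reflected Brownian motion converges only to the uniform distribution, and its error is of order $t^{-1/2}$. The feedback changes the limit to $\mu$ and improves the exponent.

## 5 Conclusion

First-order SMC on a rectangle is not an ergodic controller at any finite truncation order $K\ge3$. For an open set of targets, no choice of initial positions makes it converge, and neither does any dither slower than the agents. With Brownian noise, it converges for sufficiently flat targets, faster than an uncontrolled diffusion.

Our results do not decide the noise-free law with $K=\infty$, the noise-free law for the exactly uniform target, or the second-order law of [3]. It would also be useful to know the size of the error floor in Theorem 3.1 and the best threshold $\theta$ in Theorem 4.1.

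## Appendix A. Proof of Lemma 2.1

The point $G\mu$ is interior to the convex hull of $\{G\delta_x:x\in\Omega\}$ in $V_0$. Otherwise, some nonzero $f\in V_0$ would satisfy $f\ge\mu(f)$ on $\Omega$, and full support would force $f$ to be constant. Hence $G\mu$ is interior to the convex hull of finitely many points $G\delta_{y_i}$.

Fix a closed tour through the $y_i$ at speed $v$, with duration $\tau$ and occupation measure $\zeta$. For large $P$, the point $(PG\mu-G\zeta)/(P-\tau)$ is a convex combination $\sum_i\lambda_iG\delta_{y_i}$. Let all agents repeat the tour, waiting for a time $\lambda_i(P-\tau)$ at $y_i$. Then $\varphi_P=0$, so $\varphi_t$ is periodic and bounded. ∎

## Appendix B. Proof of Theorem 3.1

We first choose the support and the weights of $\mu^*$. We then analyze the motion on one time window, and finally iterate over windows.

### B.1 Choice of the support

In the coordinates $\xi=\cos(\pi x^1/L_1)$ and $\eta=\cos(\pi x^2/L_2)$, the space $V$ consists of the polynomials on $[-1,1]^2$ of degree at most $K$ in each variable. We identify points with their coordinates, but $\nabla$ always denotes the gradient in $x$.

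Take nodes $1=\xi_0>\dots>\xi_K=-1$ and $1=\eta_0>\dots>\eta_K=-1$. Arbitrary values on the grid $\{(\xi_i,\eta_j)\}$ are interpolated by exactly one element of $V$. Define
$$Z=\{(\xi_i,\eta_j): i+j\text{ odd}\},\qquad a^*=(\xi_1,\eta_2)\in Z.$$
Let $d_0=d_K=1$, and let $d_i=2$ for $0<i<K$. For $e\in\{0,1\}$, with congruences taken modulo 2, set
$$A_e(\xi)=\prod_{i\equiv e}|\xi-\xi_i|^{d_i},\qquad B_e(\eta)=\prod_{j\equiv e}|\eta-\eta_j|^{d_j},\qquad p_e=A_eB_e .$$
On $[-1,1]$, the functions $A_e$ and $B_e$ are polynomials of degree $K$. Thus $p_0$ and $p_1$ are nonnegative elements of $V$, and $p:=p_0+p_1$ vanishes exactly on $Z$.

At the Chebyshev nodes $\xi_i=\eta_i=\cos(\pi i/K)$, the functions $p_0$ and $p_1$ are positive multiples of $(1-w_1)(1-w_2)$ and $(1+w_1)(1+w_2)$, where $w_i=\cos(K\pi x^i/L_i)$. With $s_i=(K\pi/L_i)^2$, the product $(p_0,p_1)$ is then a positive multiple of
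$$(1+s_1+s_2)^{3/2}-2(1+s_1)^{3/2}-2(1+s_2)^{3/2}.$$
This is negative, because $(y+z)^{3/2}\le\sqrt2\,(y^{3/2}+z^{3/2})$ for $y,z\ge0$. By continuity,
$$(p_0,p_1)<0 \tag{5}$$
for all nodes near the Chebyshev nodes.

**Lemma B.1.** *Assume (5). Let $\psi\in V_0\setminus\{0\}$ be constant on $Z$, with $\nabla\psi=0$ on $Z$ and $(\psi,p_e)\ge0$ for $e=0,1$. Then the set of minimizers of $\psi$ on $\Omega$ is exactly $Z$.*

*Proof.* Let $f$ be $\psi$ minus its value on $Z$. For $i\equiv e$, the polynomial $f(\xi_i,\cdot)$ vanishes to order at least $d_j$ at each $\eta_j$ with $j\equiv1-e$. Hence $f(\xi_i,\cdot)=\alpha_iB_{1-e}$ for some $\alpha_i$. Likewise, $f(\cdot,\eta_j)=\beta_jA_{1-e}$ for $j\equiv e$.

Comparing the two expressions at $(\xi_i,\eta_j)$ with $i\equiv j\equiv e$ gives
$$\frac{\alpha_i}{A_{1-e}(\xi_i)}=\frac{\beta_j}{B_{1-e}(\eta_j)}.$$
This ratio is therefore a number $\gamma_{1-e}$ independent of $i$ and $j$. At these grid points, $f=\gamma_{1-e}p_{1-e}$ and $p_e=0$. Thus $f-\gamma_0p_0-\gamma_1p_1$ vanishes on the whole grid, and $f=\gamma_0p_0+\gamma_1p_1$.

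The grid values also show that $1,p_0,p_1$ are linearly independent. The Gram matrix $\Gamma$ of $p_0,p_1$ is therefore positive definite, and by (5) all entries of $\Gamma^{-1}$ are positive. The vector $\Gamma(\gamma_0,\gamma_1)^\top$ has entries $(\psi,p_e)\ge0$, and it is nonzero because $\psi$ is nonconstant. Hence $\gamma_0,\gamma_1>0$, so $f>0$ off $Z$. ∎

For $Y\subset Z$, there is a unique signed measure $\zeta_Y$ on $Z$ of mass zero such that $G\zeta_Y-\mathbf 1_Y$ is constant on $Z$. To see this, suppose that $\zeta$ has mass zero and that $G\zeta$ is constant on $Z$. Then $\|G\zeta\|^2=\zeta(G\zeta)=0$. By (3), $\zeta$ annihilates $V$, so $\zeta=0$. Existence follows by counting dimensions.

**Lemma B.2.** *There are nodes arbitrarily close to the Chebyshev nodes such that, whenever $a^*\in Y\subsetneq Z$, the gradient of $G\zeta_Y$ is nonzero at some point of $Y$.*

*Proof.* Regard $Y$ as a fixed set of index pairs. We select $a\in Y$ and $a'\in Z\setminus Y$ as follows. If some point of $Z\setminus Y$ has even first index, take it as $a'$ and take $a=a^*$. Otherwise, take $a=(\xi_2,\eta_1)$ and any $a'\in Z\setminus Y$. In both cases $a=(\xi_i,\eta_j)$ with $0<i,j<K$, since $K\ge3$, and $a'=(\xi_{i'},\eta_{j'})$ with $i'\not\equiv i$ and $j'\not\equiv j$.

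Let $J\in V$ be the function that differs from $G\zeta_Y$ by a constant and equals $\mathbf 1_Y$ on $Z$. By (3), it is the interpolant of $\mathbf 1_Y$ of least seminorm. The Lagrange multiplier system of this minimization is linear, with coefficients polynomial in the nodes. It is nonsingular whenever the interpolation conditions are independent on $V$, because no nonzero constant satisfies the homogeneous conditions.

Hence $\partial_\xi J(a)$ is a rational function of the $2(K-1)$ interior nodes. We show that it is not identically zero. For this purpose we view $V$ as polynomials on $\mathbb R^2$ and drop the ordering of the nodes.

Set $\eta_j=\eta_{j'}$ and $\xi_i=\xi_{i'}+d$, and keep the other nodes at their Chebyshev values. At $d=0$, the only points of $Z$ that coincide are $a$ and $a'$, since $(i,j')$ and $(i',j)$ have even sum. For $d\neq0$, the interpolation conditions on $f=d\cdot J$ can be written as
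$$f(z)=d\,\mathbf 1_Y(z)\quad(z\in Z\setminus\{a\}),\qquad \frac{f(a)-f(a')}{d}=1 .$$
As $d\to0$, these conditions converge to $f=0$ at distinct points of a $K\times K$ grid, together with $\partial_\xi f(a')=1$. The limiting conditions are independent on $V$ by tensor-product Hermite interpolation. The least-seminorm solutions therefore converge, and $d\cdot\partial_\xi J(a)\to1$.

Thus the rational function is nonzero on an open dense set of nodes. There are finitely many sets $Y$, so we can choose nodes that work for all of them. At such nodes $a$ is interior to $\Omega$, and $\partial_\xi J(a)\ne0$ implies $\nabla J(a)\ne0$. ∎

From now on, fix nodes that satisfy (5) and Lemma B.2. Every cell of the Chebyshev grid has sides $L_1/K$ and $L_2/K$ in $\Omega$, and has a vertex with odd index sum. We may therefore also require that every point of $\Omega$ be at distance less than $(L_1+L_2)/K$ from $Z$.

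### B.2 Choice of the weights

Consider a tuple $\omega_1,\dots,\omega_N\in\mathcal P(Z)$ with mean $\omega$. Call it *stationary for* $\mu\in\mathcal P(Z)$ if $G(\omega-\mu)$ is constant on each $\operatorname{supp}\omega_j$ and has zero gradient on $\operatorname{supp}\omega$.

Join two points of $\operatorname{supp}\omega$ when some $\omega_j$ charges both, and call the resulting connected components *blocks*. Each $\omega_j$ is supported in one block, so the $\omega$-mass of every block is a multiple of $1/N$.

**Lemma B.3.** *For a dense open set of $\mu\in\mathcal P(Z)$, every stationary tuple with $\omega(\{a^*\})>0$ has $Z$ as its only block.*

*Proof.* Fix possible blocks $Y_1,\dots,Y_q$ with $a^*\in Y_1\ne Z$, and possible masses $n_1/N,\dots,n_q/N$. There are finitely many such choices.

Let $\mathcal A$ be the set of signed measures $\mu$ of mass one on $Z$ for which there is a signed measure $\omega$ on $\bigcup_iY_i$ such that

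- $\omega(Y_i)=n_i/N$ for each $i$;
- $G(\omega-\mu)$ is constant on each $Y_i$ and has zero gradient on $Y_1$.

The set $\mathcal A$ is affine or empty. It suffices to find one signed measure of mass one outside it.

Take any $\omega'$ on $\bigcup_iY_i$ with the prescribed masses, and set $\mu=\omega'-\zeta_{Y_1}$. Suppose that $\mu\in\mathcal A$, with corresponding measure $\omega$. Then $G(\omega-\omega')=G(\omega-\mu)-G\zeta_{Y_1}$ is constant on each $Y_i$, and $\omega-\omega'$ has mass zero on each $Y_i$. By (3), $\|G(\omega-\omega')\|^2=0$. Hence $G\zeta_{Y_1}=G(\omega-\mu)$ has zero gradient on $Y_1$, contrary to Lemma B.2. ∎

Move the mass of $\mu_0$ to nearest points of $Z$, and perturb the resulting weights slightly. This gives $\mu^*\in\mathcal P(Z)$ that satisfies Lemma B.3, with
$$\mathcal W(\mu_0,\mu^*)<(L_1+L_2)/K,\qquad w:=\mu^*(\{a^*\})>0.$$
Fix $\ell\in V$ that equals one at $a^*$ and zero on the rest of $Z$.

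### B.3 Motion on one time window

We replace each $x_j$ by its folded path. Folding is 1-Lipschitz and preserves $\varphi_t$ and $|\nabla\varphi_t|$, so (A1) and (A2) hold with $u_j=\dot x_j$ for the folded path.

The next lemma says that a team that spends little time away from $Z$ neglects $a^*$.

**Lemma B.4.** *There is $\delta\in(0,1)$ with the following property. Let $R\ge1/\delta$ and $\mathcal W(\mu,\mu^*)\le\delta$. Let $x_j:[0,R]\to\Omega$ be $v_2$-Lipschitz, and let $\varphi_s\in V_0$ solve $\dot\varphi_s=G(\nu_s-\mu)$ with $\|\varphi_0\|\le2C_0R$. Suppose that, for every $j$ and almost every $s$,*
$$\dot x_j\cdot\nabla\varphi_s(x_j)\le-v_1|\nabla\varphi_s(x_j)|+b+\delta R. \tag{6}$$
*Suppose also that one of the following holds:*

*(a) $\int_0^R\nu_s(p)\,ds\le\delta$;*

*(b) $\int_0^R\nu_s(p)\,ds\le\delta R$, $\ \|\varphi_0\|=2C_0R$, and $(\varphi_0,p_e)\ge-\delta R$ for $e=0,1$.*

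*Then $\int_0^R\nu_s(\ell)\,ds\le wR/4$.*

*Proof.* Suppose there are counterexamples, indexed by $n$, with $\delta_n\to0$. Then $R_n\to\infty$. We may assume that all of them satisfy (a) or all satisfy (b).

*Step 1: the limit.* The paths $\tau\mapsto\varphi^n_{R_n\tau}/R_n$ on $[0,1]$ are uniformly bounded and $C_0$-Lipschitz in the finite-dimensional space $V_0$. Along a subsequence, they converge uniformly to a path $\psi_\tau$. We may also assume that the measures $d\tau\,\delta_{x_j^n(R_n\tau)}(dx)$ converge weakly to $d\tau\,\omega_{j,\tau}(dx)$. Since their time marginals are Lebesgue measure, this convergence also holds on every time subinterval.

Let $\omega_\tau$ be the mean of the $\omega_{j,\tau}$. In either case $\int_0^1\omega_\tau(p)\,d\tau=0$, so $\omega_{j,\tau}\in\mathcal P(Z)$ for almost every $\tau$. Moreover,
$$\dot\psi_\tau=G(\omega_\tau-\mu^*),\qquad \int_0^1\omega_\tau(\{a^*\})\,d\tau\ge w/4. \tag{7}$$

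*Step 2: the frozen potential.* Let $\tau_0\in(0,1)$ be a Lebesgue point of all the weights of the $\omega_{j,\tau}$. Write $\psi=\psi_{\tau_0}$ and $\omega_j=\omega_{j,\tau_0}$. For small $r>0$ and all sufficiently large $n$, we have $\|\nabla\varphi^n_s/R_n-\nabla\psi\|_\infty\le Cr$ on $I_n=[R_n(\tau_0-r),R_n(\tau_0+r)]$. Dividing (6) by $R_n$ and using the speed bound gives
$$\frac{d}{ds}\psi(x^n_j(s))\le-v_1|\nabla\psi(x^n_j(s))|+Cr\qquad\text{a.e. on }I_n, \tag{8}$$
with $C$ independent of $r$. Average (8) over $I_n$, let $n\to\infty$, and then let $r\to0$. Since $\psi$ is bounded, we obtain
$$\nabla\psi=0\quad\text{on }\operatorname{supp}\omega_j. \tag{9}$$

Next, let $\lambda\notin\psi(Z)$ be a regular value of $\psi$ on $\mathbb R^2$. Such values are dense by Sard's theorem. Let $U$ be a connected component of $\{x\in\Omega:\psi(x)<\lambda\}$. We claim that
$$\omega_j(U)\in\{0,1\}. \tag{10}$$

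For small $r$, the right-hand side of (8) is negative on a neighborhood of $\{\psi=\lambda\}$. An agent that is in $U$ at some time of $I_n$ therefore stays in $U$ for the rest of $I_n$.

Suppose that $\omega_j(U)>0$. The Lebesgue point property gives $\int_{\tau_0-r}^{\tau_0}\omega_{j,\tau}(U)\,d\tau>0$. As $U$ is relatively open, agent $j$ visits $U$ during the first half of $I_n$ for large $n$, and so it spends the second half in $U$. The relative boundary of $U$ misses $Z$, so $\omega_{j,\tau}(U)=1$ for almost every $\tau\in[\tau_0,\tau_0+r]$. The Lebesgue point property now gives (10).

It follows that
$$\psi\text{ is constant on }\operatorname{supp}\omega_j. \tag{11}$$
Indeed, if $\psi(a)<\psi(a')$ for two points of the support, choose $\lambda$ between these values and apply (10) to the component containing $a$.

*Step 3: stationarity.* For $a,a'\in Z$, the functions $\tau\mapsto\nabla\psi_\tau(a)$ and $\tau\mapsto\psi_\tau(a)-\psi_\tau(a')$ are Lipschitz. Their derivatives vanish almost everywhere on their zero sets. By (7), (9) and (11), the tuple $(\omega_{j,\tau})_j$ is stationary for $\mu^*$ at almost every $\tau$.

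By (7), we can choose $\tau_0$ in Step 2 so that the tuple is stationary and charges $a^*$. Lemma B.3 shows that $Z$ is a single block. Consequently $\psi$ is constant on $Z$, $\nabla\psi=0$ on $Z$, and some $\omega_j$ charges two distinct points $a,a'$.

*Step 4: contradiction.* Let $3r_0$ be the smallest distance between distinct points of $Z$.

In case (a), for large $n$, agent $j$ visits the $r_0$-neighborhoods of both $a$ and $a'$. It therefore spends a time of at least $r_0/v_2$ at distance at least $r_0$ from $Z$, where $p$ has a positive lower bound. This contradicts $\int_0^{R_n}\nu^n_s(p)\,ds\to0$.

In case (b), $\|\psi_0\|=2C_0$, so $\|\psi\|\ge C_0$. By (3) and (7), the products $(\psi_\tau,p_e)$ are constant in $\tau$, since $p_e$ vanishes on $Z$. They are nonnegative at $\tau=0$. By Lemma B.1, $Z$ is exactly the set of minimizers of $\psi$. For a regular value $\lambda$ slightly above the minimum, distinct points of $Z$ lie in distinct components of $\{\psi<\lambda\}$. By (10), every $\omega_j$ is then a point mass, contrary to Step 3. ∎

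### B.4 Iteration over windows

With $\delta$ from Lemma B.4, set
$$h=\delta^{-2}\|\ell\|_\infty\,p-\ell,\qquad c_1=\frac{w}{2\|h\|},\qquad Q=\frac{2C_0}{c_1}.$$
The function $h$ is nonconstant on $Z$, so $\|h\|>0$. Also $\mu^*(h)=-w$ and $\mu^*(p)=0$. Choose $0<\varepsilon\le\delta/(Q+1)$ so small that $\mathcal W(\mu,\mu^*)\le\varepsilon$ implies
$$\mu(h)\le-3w/4,\qquad Q\,\mu(p)\le\delta. \tag{12}$$

Consider any trajectory as in the theorem. Define
$$t_0=0,\qquad R_i=\max\Big\{\frac1\delta,\frac{\|\varphi_{t_i}\|}{2C_0}\Big\},\qquad t_{i+1}=t_i+R_i .$$
We prove by induction that
$$(\varphi_{t_i},h)\ge wt_i/2. \tag{13}$$

This is trivial for $i=0$. If it holds for $i$, then $\|\varphi_{t_i}\|\ge c_1t_i$, and hence $t_i\le QR_i$. Thus $\varepsilon t\le\delta R_i$ on $[t_i,t_{i+1}]$, which gives (6) on this window. Since $0\le p_e\le p$, equations (3) and (12) also give
$$(\varphi_{t_i},p_e)\ge-t_i\mu(p)\ge-\delta R_i .$$

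Consider integrals over $[t_i,t_{i+1}]$. If $\int\nu_s(p)\,ds\ge\delta^2R_i$, then $\int\nu_s(h)\,ds\ge0$ by the definition of $h$. Otherwise, Lemma B.4 applies, in case (a) if $R_i=1/\delta$ and in case (b) if $R_i>1/\delta$. It gives $\int\nu_s(h)\,ds\ge-wR_i/4$. In either event,
$$(\varphi_{t_{i+1}}-\varphi_{t_i},h)=\int_{t_i}^{t_{i+1}}(\nu_s-\mu)(h)\,ds\ge wR_i/2,$$
which completes the induction.

Since $\|\varphi_t\|\le C_0t$, we have $R_i\le\max\{1/\delta,t_i/2\}$. The first $t_i$ with $t_i\ge Q/\delta$ is therefore at most $T:=(2Q+1)/\delta$. From that index on, (13) gives $\|\varphi_{t_i}\|\ge2C_0/\delta$, so $R_i=\|\varphi_{t_i}\|/(2C_0)\le t_i/2$. For $t\in[t_i,t_{i+1}]$ we conclude that
$$\|\varphi_t\|\ge\|\varphi_{t_i}\|-C_0R_i=\tfrac12\|\varphi_{t_i}\|\ge\tfrac12c_1t_i\ge\tfrac13c_1t.$$
The theorem holds with $c=c_1/3$. ∎

## Appendix C. Proofs of Theorems 4.1 and 4.2

We need a lower bound on the law of an agent that does not depend on the feedback. Its proof is the classical comparison with reflected Brownian motion [17]. Let $(\mathcal F_t)$ be the underlying filtration.

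**Lemma C.1.** *Let $\sigma>0$ be constant and assume (A1). There is $m>0$, depending only on $\Omega$, $\sigma$ and $v_2$, such that for every integer $n\ge0$ and $s\in[1/2,1]$, the conditional law of each folded position at time $n+s$, given $\mathcal F_n$, dominates $m$ times Lebesgue measure on $\Omega$.*

*Proof.* We omit the index $j$. After applying a symmetry of the extension, we may assume that $x(n)\in\Omega$. Fix $y\in\Omega$. By Tanaka's formula, $|x^i(n+s)-y^i|$ is the Skorokhod reflection at zero of
$$I^i_s=|x^i(n)-y^i|+\int_n^{n+s}\operatorname{sgn}(x^i-y^i)\,u^i\,dt+\sigma\beta^i_s .$$
By Lévy's characterization, $(\beta^1,\beta^2)$ is a planar Brownian motion independent of $\mathcal F_n$.

The reflection of an input $I$ is $\max\{I_s,\sup_{s'\le s}(I_s-I_{s'})\}$, which is monotone in the initial value and in the increments of $I$. Hence $|x^i(n+s)-y^i|\le X^i_s$, where $X^i$ is the reflection of $L+v_2s+\sigma\beta^i_s$ and $L=\max\{L_1,L_2\}$. The processes $X^1$ and $X^2$ are independent. With $\Phi$ the standard normal distribution function, their law is [18]
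$$\mathbb P(X^i_s<r)=\Phi\Big(\frac{r-L-v_2s}{\sigma\sqrt s}\Big)-e^{2v_2r/\sigma^2}\,\Phi\Big(\frac{-r-L-v_2s}{\sigma\sqrt s}\Big).$$

Put $z=(L+v_2s)/(\sigma\sqrt s)$. The derivative at $r=0$ is
$$\frac{2\Phi'(z)}{\sigma\sqrt s}-\frac{2v_2}{\sigma^2}\Phi(-z).$$
It is positive because $\Phi(-z)<\Phi'(z)/z$ and $z>v_2\sqrt s/\sigma$. Thus $\mathbb P(X^i_s<r)\ge cr$ for small $r$, uniformly in $s\in[1/2,1]$.

Every small open square of side $2r$ in $\Omega$ therefore has conditional probability at least $c^2r^2$. Decomposing open sets into dyadic squares gives the claim with $m=c^2/4$. ∎

**Proof of Theorem 4.1.**

*Step 1: regularity of the potential.* For $K=\infty$, Poisson summation gives
$$G\delta_y(x)=\frac1{2\pi}\sum_{y'}e^{-|x-y'|}-\frac1{|\Omega|},$$
where $y'$ runs over the images $(\pm y^1+2L_1n_1,\pm y^2+2L_2n_2)$ with $n_1,n_2\in\mathbb Z$. This function of $x$ is bounded and Lipschitz, uniformly in $y$, and it is smooth away from the images.

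The target has no atoms. By the occupation times formula, almost surely neither does $\int_0^t\nu_s\,ds$. Dominated convergence then shows that $\varphi_t$ is $C^1$, with
$$\|\varphi_t-\varphi_s\|_{C^1}\le C|t-s|. \tag{14}$$
For finite $K$, (14) is immediate.

*Step 2: a Lyapunov function.* Define
$$D_t=\sum_k|k|^2\Lambda_kS_k(t)^2,\qquad H_t=\nu_t(\varphi_t)+\frac{\sigma^2}4D_t,\qquad g_t=\int_\Omega|\nabla\varphi_t|\,dx .$$
For $\alpha>0$, a superscript $\alpha$ means that $\Lambda_k$ is replaced by $\Lambda_ke^{-\alpha|k|^2}$ in these expressions and in $\varphi$. The trajectory is not changed.

Since $\Delta f_k=-|k|^2f_k$ and $f_k$ satisfies the Neumann condition,
$$\dot D^\alpha_t=-2(\nu_t-\mu)(\Delta\varphi^\alpha_t)=-2\nu_t(\Delta\varphi_t^\alpha)-2\int_\Omega\nabla\rho\cdot\nabla\varphi^\alpha_t\,dx .$$
In Itô's formula for $H^\alpha$, the Laplacian terms cancel. Up to a martingale,
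$$dH^\alpha_t=\Big[\nu_t(\dot\varphi^\alpha_t)+\frac1N\sum_ju_j\cdot\nabla\varphi^\alpha_t(x_j)-\frac{\sigma^2}2\int_\Omega\nabla\rho\cdot\nabla\varphi^\alpha_t\,dx\Big]dt. \tag{15}$$

The first term is bounded uniformly in $\alpha$. The function $\varphi^\alpha_t$ is the heat-kernel smoothing of $\varphi_t$, so it converges to $\varphi_t$ in $C^1$ as $\alpha\to0$, with $C^1$ norm at most $Ct$. Also $D^\alpha_t\uparrow D_t$. Take conditional expectations in (15), let $\alpha\to0$, and use (A2) and (A3). This gives
$$\mathbb E[H_{n+1}\mid\mathcal F_n]\le H_n+C+\mathbb E\Big[\int_n^{n+1}\Big(\frac{\sigma^2\theta}2g_t-v_1\nu_t(|\nabla\varphi_t|)\Big)dt\ \Big|\ \mathcal F_n\Big].$$
In particular, each $H_n$ is integrable, by induction from $H_0=0$.

By (14), replacing $\varphi_t$ with $\varphi_n$ in the integral changes it by at most a constant. Lemma C.1 gives
$$\mathbb E\Big[\int_n^{n+1}\nu_t(|\nabla\varphi_n|)\,dt\ \Big|\ \mathcal F_n\Big]\ge \frac m2\,g_n.$$
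With $\theta:=v_1m/(2\sigma^2)$, we obtain
$$\mathbb E[H_{n+1}\mid\mathcal F_n]\le H_n+C-\frac{v_1m}4\,g_n. \tag{16}$$

*Step 3: convergence.* Sum (16) and use $|\nu_n(\varphi_n)|\le Cn$ to get
$$\mathbb ED_n+\sum_{i<n}\mathbb Eg_i\le Cn. \tag{17}$$
Since $\|\varphi_n\|^2\le CD_n$ and $\|\varphi_t\|$ is $C_0$-Lipschitz, the first bound in (4) follows. It gives $\sum_n\mathbb E\,\mathcal E(n^2)^2<\infty$, so $\mathcal E(n^2)\to0$ almost surely. The Lipschitz bound extends this convergence to all times.

For the second bound, note that the $k$th cosine coefficient of $\varphi_n$ is $|k|^{-2}\int_\Omega\nabla\varphi_n\cdot\nabla f_k\,dx$. Its modulus is at most $Cg_n/|k|$. Splitting the frequencies at $|k|=M$ gives, for every $M>0$,
$$\|\varphi_n\|^2\le Cg_n^2M^3+D_nM^{-2}.$$
Optimizing over $M$ yields $\|\varphi_n\|\le Cg_n^{2/5}D_n^{3/10}$. By Hölder's inequality and (17),
$$\frac1n\sum_{i<n}\mathbb E\|\varphi_i\|\le Cn^{3/10},$$
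which proves (4).

*Step 4: finite $K$.* All norms on $V_0$ are now equivalent, so $g_n\ge c\sqrt{D_n}$ and $|\nu_n(\varphi_n)|\le C\sqrt{D_n}$. For a large constant $C_1$, the quantity $U_n=(H_n+C_1)^{1/2}$ is therefore comparable to $1+\sqrt{D_n}$. Moreover $|H_{n+1}-H_n|\le CU_n$, so $|U_{n+1}-U_n|\le C$.

Concavity of the square root and (16) give
$$\mathbb E[U_{n+1}-U_n\mid\mathcal F_n]\le\frac{C-cg_n}{2U_n}.$$
The right-hand side is at most a negative constant whenever $U_n$ exceeds a fixed threshold. As in Hajek's drift argument [19], a second-order expansion of the exponential then gives $\lambda>0$ and $q<1$ with
$$\mathbb E[e^{\lambda U_{n+1}}\mid\mathcal F_n]\le qe^{\lambda U_n}+C.$$
Hence $\sup_n\mathbb Ee^{\lambda U_n}<\infty$. It follows that $\mathbb E\|\varphi_t\|$ is bounded and, by the Borel–Cantelli lemma, that $\|\varphi_t\|=O(\log t)$ almost surely. ∎

**Proof of Theorem 4.2.** Use $\sigma(t)$ in the definition of $H_t$. In (15), the term containing $\nabla\rho$ vanishes, and there is an additional term $\sigma\dot\sigma D^\alpha_t/2\le0$. Taking expectations, letting $\alpha\to0$ and using (A2), we obtain $\mathbb EH_t\le Ct$. By (14), $|\nu_t(\varphi_t)|\le Ct$, so $\sigma(t)^2\,\mathbb ED_t\le Ct$. The result follows from $t^2\mathcal E(t)^2\le CD_t$. ∎
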